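\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\BH}{\mathcal{B(H)}}
\newcommand{\KH}{\mathcal{K(H)}}
\newcommand{\QH}{\mathcal{Q(H)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cso}{\textsl{CSO}}
\newcommand{\gn}{\textsl{GN}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
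\newcommand{\ra}{\rangle}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Compact perturbations of CSOs]{Compact perturbations of complex symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves a Brown--Douglas--Fillmore theorem for complex symmetric operators. It covers every operator $T$ whose image in the Calkin algebra generates a nuclear $C^*$-algebra satisfying the universal coefficient theorem. Such a $T$ is a norm limit of compact perturbations of complex symmetric operators if and only if it is essentially g-normal and certain Fredholm indices with values in $\mathbb Z/n$ vanish. One class in real $K$-homology decides whether $T$ is itself such a perturbation, and gives the exact distance to these perturbations. They do not form a closed set. We also answer a question of Liu, Zhao and Zhu: an essentially g-normal operator need not be g-normal plus compact, although it is when it generates an exact $C^*$-algebra.
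\end{abstract}

\maketitle

\section{Introduction}

In what follows $\cH$ is a separable, infinite-dimensional complex Hilbert space, $\BH$ is the algebra of bounded operators on $\cH$, and $\KH$ is the ideal of compact operators. The image of $T$ in the Calkin algebra $\QH$ is written $\pi(T)$ or $\hat T$, and $C^*(a)$ is the unital $C^*$-algebra generated by $a$. We write $S\cong_K T$ if $S$ is unitarily equivalent to a compact perturbation of $T$.

In 1973, Brown, Douglas and Fillmore \cite{BDF73} showed that $T$ is normal plus compact exactly when $\hat T$ is normal and $\ind(T-\lambda)=0$ whenever $T-\lambda$ is Fredholm. In particular, these operators form a closed set. Our purpose is to find the corresponding theorem for complex symmetric operators.

A {\it conjugation} is a conjugate-linear isometric involution $C$ of $\cH$. It defines a {\it transpose} $T^t=CT^*C$, whose unitary equivalence class does not depend on $C$. If $T^t=T$, then $T$ is {\it $C$-symmetric}. The set $\cso$ of {\it complex symmetric} operators consists of the operators that are $C$-symmetric for some $C$ (see \cite{GP}). It contains every $T\oplus T^t$. It also contains the {\it binormal} operators, that is, the $2\times2$ matrices of commuting normal operators \cite{GW}.

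Much is known about approximation by these operators. Zhu, Li and Ji \cite{ZLJ} and Garcia and Poore \cite{GPo} showed that $\cso$ is not closed, and Zhu \cite{Zhu} proved that $\overline{\cso}\subset\cso+\KH$. Liu, Zhao and Zhu \cite{LZZ} proved that the reducible and the irreducible members of $\cso$ are both dense in it. Wang and Zhu \cite[Section 4]{WZ} obtained irreducibility by small compact perturbations. They also asked whether an essentially normal $C$-symmetric operator is a compact perturbation of a normal $C$-symmetric one. These results lead to the following problem.

\begin{question}\label{Q:main}
Which operators belong to $\cso+\KH$, and which belong to its norm closure?
\end{question}

The role of essential normality is played here by a notion from \cite{GJZ,LZZ}. An element $a$ of a unital $C^*$-algebra is {\it g-normal} if $\|p(a^*,a)\|=\|\widetilde p(a,a^*)\|$ for all polynomials $p$ in two free variables, where $\widetilde p$ has the conjugate coefficients. Let $\gn$ be the set of g-normal operators; it contains $\cso$. An operator $T$ is {\it essentially g-normal} if $\hat T$ is g-normal. Liu, Zhao and Zhu posed a companion to Question \ref{Q:main}.

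\begin{question}[{\cite[Question 3.7]{LZZ}}]\label{Q:gn}
Does $\gn+\KH$ contain all essentially g-normal operators? If not, which ones does it contain?
\end{question}

To state our results we need two definitions. We call $T$ {\it semisplit} if the inclusion $C^*(\hat T)\subset\QH$ has a unital completely positive lift to $\BH$. This holds if $C^*(\hat T)$ is nuclear, and also if $C^*(T)$ is exact (see \cite{BO,EH}).

For $n\geq1$, let $\cO_{n+1}$ be the Cuntz algebra, generated by isometries $s_0,\dots,s_n$ with $\sum s_js_j^*=1$. Let $\tau$ be its linear $*$-antiautomorphism with $s_j^\tau=s_j^*$. A {\it symmetric polynomial in $T$} is a finite sum
\[F(T)=\sum_w w(T,T^*)\otimes b_w\in\BH\otimes\cO_{n+1},\qquad b_{w'}=b_w^\tau ,\]
where $w$ runs over words in two letters and $w'$ is $w$ read backwards. It is {\it Fredholm} if its image in $\QH\otimes\cO_{n+1}$ is invertible. The index map of $K$-theory then gives
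\[\ind F(T)\in K_0(\KH\otimes\cO_{n+1})=\bZ/n.\]
We say that $T$ satisfies the {\it index condition} if, for every $n$, each Fredholm symmetric polynomial in $T$ has index zero.

Our main theorem applies whenever $C^*(\hat T)$ is of type I. More generally, it applies whenever this algebra is nuclear and satisfies the universal coefficient theorem (UCT) of \cite{RS}.

\begin{theorem}\label{T:main}
Suppose that $T\in\BH$ is semisplit and $C^*(\hat T)$ satisfies the UCT. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $T\in\overline{\cso+\KH}$.
\item[(b)] $T$ is essentially g-normal and satisfies the index condition.
\end{enumerate}
If $K_*(C^*(\hat T))$ is finitely generated, they are also equivalent to $T\in\cso+\KH$.
\end{theorem}

The proof rests on an exact criterion which does not need the UCT. For a semisplit, essentially g-normal $T$ we define in Section \ref{S:obs} a class $o(T)$ in the real $K$-homology group $KO^3(C^*(\hat T))$. We also define a surjection $q_\eps$ onto $C^*(\hat T)$ from the $C^*$-algebra generated by a universal $\eps$-perturbation of $\hat T$. The map $q_0$ is the identity.

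\begin{theorem}\label{T:dist}
Let $T$ be semisplit and essentially g-normal, and let $\eps\geq0$. There exists $S\in\cso+\KH$ with $\|T-S\|\leq\eps$ if and only if $q_\eps^*o(T)=0$. In particular, $T\in\cso+\KH$ if and only if $o(T)=0$, and
\[\dist(T,\cso+\KH)=\inf\{\eps>0: q_\eps^*o(T)=0\}.\]
\end{theorem}

The next theorem collects some applications. Part (a) answers the question of Wang and Zhu. The other parts show phenomena that cannot occur for essentially normal operators. By an {\it essentially binormal} operator we mean a $2\times2$ operator matrix whose entries are normal and commute modulo compact operators.

\begin{theorem}\label{T:appl}
\begin{enumerate}
\item[(a)] Every essentially normal $C$-symmetric operator is a compact perturbation of a normal $C$-symmetric operator.
\item[(b)] The Toeplitz operators on the Hardy space of the sphere in $\bC^d$ with continuous symmetric matrix symbols are all complex symmetric plus compact if and only if $4$ divides $d$.
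\item[(c)] There is an essentially binormal $T$ such that $T\cong_KT^t$ and $T\oplus T$ is complex symmetric plus compact, but $T\notin\overline{\cso+\KH}$.
\item[(d)] The set $\cso+\KH$ is not norm closed. Some essentially binormal operator lies in its closure but not in it.
\end{enumerate}
\end{theorem}

Finally we turn to Question \ref{Q:gn}.

\begin{theorem}\label{T:gn}
\begin{enumerate}
\item[(a)] Every semisplit, essentially g-normal operator lies in $\gn+\KH$.
\item[(b)] There is a block-diagonal operator $T$ such that $T\cong_KT^t$ and
\[\dist(T,\gn+\KH)>0.\]
This operator is essentially g-normal and satisfies the index condition.
\end{enumerate}
\end{theorem}

So the first half of Question \ref{Q:gn} has a negative answer, even up to norm limits. The same example shows that Theorem \ref{T:main} does not extend to all operators. For operators that are not semisplit, we do not characterize membership in $\cso+\KH$ or in $\gn+\KH$.

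Several ideas used below have earlier sources. Limits of trivial extensions were studied by Brown \cite{Br}, and $K$-theory with finite coefficients by Dadarlat and Loring \cite{DL}. The space in Theorem \ref{T:appl} (d) is a standard example in extension theory (see \cite{KS}). Lemma \ref{L:descent} is the usual passage from complex to real $K$-theory \cite{Boe,MN,Sch}, and Lemma \ref{L:dual} is a form of Anderson's self-duality of real $K$-theory (see \cite{Yos}). Lemma \ref{L:soft} is in the spirit of the shape-theoretic arguments in \cite{BD,CS}. Property (T) was used to construct non-invertible extensions by Wassermann \cite{Was}.

Theorem \ref{T:dist} is proved in Section \ref{S:obs} and Theorem \ref{T:main} in Section \ref{S:index}. Sections \ref{S:special} and \ref{S:gn} contain the proofs of Theorems \ref{T:appl} and \ref{T:gn}.

\section{The obstruction class}\label{S:obs}

\subsection{Real structures and $K$-homology}

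This subsection fixes notation and lists the known results that we use.

A {\it Real} $C^*$-algebra is a complex $C^*$-algebra $\cB$ with an involutive conjugate-linear $*$-automorphism $b\mapsto\bar b$. Its fixed points form a real $C^*$-algebra $\cB_\bR$ with complexification $\cB$. A map is Real if it commutes with the bar operations. Put $b^\tau=\bar b^*$, and call $b$ {\it symmetric} if $b^\tau=b$. The map $\tau$ is linear and reverses products. On matrices over $\cB$, square or not, the bar acts entrywise and $\tau$ is defined by the same formula.

A conjugation $C$ makes $\BH$ and $\QH$ Real, with $\bar X=CXC$. An element $a$ is g-normal exactly when $C^*(a)$ has a Real structure in which $a$ is symmetric. This structure is unique, and we always use it.

\smallskip
(K1) Separable real $C^*$-algebras form a triangulated category with morphism groups $[N,N']=KKO(N,N')$; see \cite[Section 2]{MN}. Countable coproducts are $c_0$-direct sums. Tensor products and complexification preserve exact triangles. The translation $\Sigma$ is inverse to the suspension, and $KO_j(N)=[\Sigma^j\bR,N]$. For $j=0,\dots,7$ modulo $8$, the groups $KO_j(\bR)$ are
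\[\bZ,\quad\bZ/2,\quad\bZ/2,\quad0,\quad\bZ,\quad0,\quad0,\quad0.\]
Complexification $KO_j(\bR)\to K_j(\bC)$ is onto for $j=0$ and has image $2\bZ$ for $j=4$.

\smallskip
(K2) For a separable Real algebra $\cB$ put $KO^j(\cB)=[\cB_\bR,\Sigma^j\bR]$. The complex $K$-homology of $\cB$ is $K^j(\cB)=[\cB_\bR,\Sigma^j\bC]$. There is an exact triangle
\begin{equation}\label{E:wood}
\Sigma\bR\xrightarrow{\ \eta\ }\bR\xrightarrow{\ c\ }\bC\xrightarrow{\ r\ }\Sigma^2\bR,\qquad\eta^3=0,
\end{equation}
in which $c$ is the inclusion and induces complexification; see \cite[Sections 2 and 3]{Sch}. Complexification respects Kasparov products and boundary maps.

\smallskip
(K3) An {\it extension} of $\cB$ is a $*$-homomorphism $\rho:\cB\to\QH$. It is {\it semisplit} if it has a completely positive contractive lift. The group $K^1(\cB)$ consists of the classes of semisplit extensions, and $KO^1(\cB)$ of the classes of Real extensions with a Real lift of this kind \cite{Ka2}. Representations have class zero, and $c$ forgets the Real structure. By Voiculescu's theorem \cite{Voi}, a unital injective extension $\rho$ is unitarily equivalent to $\rho\oplus\pi\theta$ for every unital representation $\theta$ on a separable space. Hence two unital injective semisplit extensions with the same class are conjugate by a unitary element of the Calkin algebra. These statements also hold over $\bR$ \cite{Ka1}.

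\smallskip
(K4) For unital $\cB$, the image of $c:KO_{-1}(\cB_\bR)\to K_1(\cB)$ consists of the classes of symmetric unitary matrices over $\cB$ \cite{BL}.

\subsection{The distance formula}

Here we prove Theorem \ref{T:dist}. Let $T$ be semisplit and essentially g-normal. Put $t=\hat T$ and $\cA=C^*(t)$. The inclusion of $\cA$ in $\QH$ has a class $[T]\in K^1(\cA)$.

\begin{definition}
The {\it obstruction class} of $T$ is $o(T)=(\Sigma r)\circ[T]\in KO^3(\cA)$.
\end{definition}

Let $\cU$ be the universal unital $C^*$-algebra generated by a contraction $z$, with the Real structure $\bar z=z^*$. The full unital free product $\cA*\cU$ is Real. For $\eps\geq0$ put
\[t_\eps=t+\eps z,\qquad\cA_\eps=C^*(t_\eps)\subset\cA*\cU.\]
Then $t_\eps$ is symmetric. Sending $z$ to $0$ gives a Real surjection $q_\eps:\cA_\eps\to\cA$. By (\ref{E:wood}),
\begin{equation}\label{E:real}
q_\eps^*o(T)=0\quad\Longleftrightarrow\quad q_\eps^*[T]\in c\big(KO^1(\cA_\eps)\big).
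\end{equation}
The free product gives $\cA_\eps$ the following property.
\begin{enumerate}
\item[(U)] If $\varphi:\cA\to\cB$ is a unital $*$-homomorphism and $\|x-\varphi(t)\|\leq\eps$, then $t_\eps\mapsto x$ defines a unital $*$-homomorphism $\cA_\eps\to\cB$. It is Real if $\cB$ is Real and $x$ is symmetric.
\end{enumerate}

\begin{lemma}\label{L:lift}
Let $b$ be a symmetric element of a separable unital Real algebra $\cB$. Let $\rho$ be a unital semisplit extension with $[\rho]\in c(KO^1(\cB))$, and let $\theta$ be a faithful unital representation of $\cB$ of infinite multiplicity on a separable space. If $\hat X=\rho(b)$, then $X\oplus\theta(b)$ is complex symmetric plus compact.
\end{lemma}

\begin{proof}
Choose a Real semisplit extension $\rho'$ with $[\rho']=[\rho]$ in $K^1(\cB)$. The projection $\rho'(1)$ lifts to a projection commuting with the conjugation. Compress to its range and add a faithful unital Real representation of infinite multiplicity. This makes $\rho'$ unital and injective. By averaging, $\rho'(b)$ has a lift $S$ with $S^t=S$.

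By (K3), a unitary element of the Calkin algebra conjugates $\rho\oplus\pi\theta$ to $\rho'$. It may have nonzero index. So we obtain
\[X\oplus\theta(b)\oplus0_j\cong_KS\oplus0_k\]
for some zero matrices of finite sizes $j,k\geq0$. Compress the complex symmetric operator $S\oplus0_k$ to a subspace of codimension $j$ invariant under its conjugation. The result $S'$ is complex symmetric. Any two subspaces of codimension $j$ are related by a unitary that differs from $I$ by a finite-rank operator. Therefore $X\oplus\theta(b)\cong_KS'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dist}]
Suppose that $q_\eps^*o(T)=0$. Let $\theta$ be a faithful unital representation of $\cA*\cU$ of infinite multiplicity on a separable space. By (\ref{E:real}) and Lemma \ref{L:lift}, the operator $T\oplus\theta(t_\eps)$ is complex symmetric plus compact. By Voiculescu's theorem, $T=U(T\oplus\theta(t))U^*+K$ with $U$ unitary and $K$ compact. Then $S=U(T\oplus\theta(t_\eps))U^*+K$ lies in $\cso+\KH$, and $\|T-S\|\leq\eps$.

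Conversely, suppose that $S=T+\eps Z$, where $\|Z\|\leq1$ and $CSC-S^*$ is compact for some conjugation $C$. Dilate a unital completely positive lift of $\cA$ to a unital representation $\theta$ on a separable space $\cH\oplus\cH'$. The lift is multiplicative modulo compact operators. Hence the projection $P$ onto $\cH$ commutes with $\theta(\cA)$ modulo compact operators.

For $0\leq s\leq1$, extend $\theta$ to $\cA*\cU$ by setting $\theta_s(z)=sZ\oplus0$. Then $(\theta_s,2P-I)$ is a pointwise norm continuous path of Fredholm modules. So the semisplit extensions
\[\rho_s(x)=\pi\big(P\theta_s(x)|_{\cH}\big),\qquad x\in\cA_\eps,\]
all have the same class, namely $[\rho_0]=q_\eps^*[T]$. Since $\rho_1(t_\eps)=\hat S$ is symmetric with respect to $C$, the extension $\rho_1$ is Real. If $\varphi$ is a unital completely positive lift of $\rho_1$, then $x\mapsto\frac12(\varphi(x)+C\varphi(\bar x)C)$ is a Real one. Thus $[\rho_1]$ lies in the image of $c$, and (\ref{E:real}) finishes the proof.
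\end{proof}

\section{The index condition}\label{S:index}

\subsection{Finite objects}

We first show that indices with values in $\bZ/n$ detect real $K$-homology classes under a finiteness assumption. We work in the category of (K1). A subcategory is {\it thick} if it is closed under translations, cones and direct summands. An object is {\it finite} if it lies in the thick subcategory generated by $\bR$. Morphism groups between finite objects are finitely generated.

\begin{lemma}\label{L:descent}
\begin{enumerate}
\item[(i)] Every object $N$ lies in the thick subcategory generated by $N\otimes\bC$. In particular, $\bC$ generates the thick subcategory of finite objects.
\item[(ii)] Suppose that the complexifications of $N$ and $N'$ satisfy the UCT. A morphism $N\to N'$ that induces an isomorphism on complex $K$-theory is invertible.
\item[(iii)] Let $N_1\to N_2\to\cdots$ be a sequence with compatible morphisms $f_k:N_k\to N$ that induce $\varinjlim KO_*(N_k)\cong KO_*(N)$. If all the complexifications satisfy the UCT, there is an exact triangle
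\begin{equation}\label{E:tel}
\bigoplus N_k\xrightarrow{\ 1-\sh\ }\bigoplus N_k\xrightarrow{\ (f_k)\ }N\xrightarrow{\ \partial\ }\bigoplus\Sigma N_k,
\end{equation}
where $\sh$ is given by the connecting morphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cone of $\eta$ is $\bC$. By the octahedral axiom, the cone of $\eta^3$ lies in the thick subcategory generated by $\bC$. As $\eta^3=0$, this cone has $\bR$ as a summand. Now tensor with $N$.

(ii) By the UCT, the cone has $KK$-contractible complexification. By (i) it is zero.

(iii) The morphism $(f_k)$ factors through the cone $L$ of $1-\sh$, and $KO_*(L)=\varinjlim KO_*(N_k)$. So $L\to N$ is an isomorphism on $KO_*$. By (\ref{E:wood}) and the five lemma, it is an isomorphism on complex $K$-theory. The UCT passes to countable sums and cones, so (ii) applies.
\end{proof}

Put $D_n=(\cO_{n+1})_\bR$, where $\bar s_j=s_j$. Since $n[1]=0$ in $KO_0(D_n)$, the unit $\bR\to D_n$ factors through the cone of $n:\bR\to\bR$. By \cite{Cu}, $K_1(\cO_{n+1})=0$ and $K_0(\cO_{n+1})=\bZ/n$ is generated by $[1]$. Lemma \ref{L:descent} (ii) therefore gives an exact triangle
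\begin{equation}\label{E:moore}
\bR\xrightarrow{\ n\ }\bR\longrightarrow D_n\longrightarrow\Sigma\bR .
\end{equation}
The groups in (K1) now yield
\begin{equation}\label{E:zero}
KO_{-2}(D_n)=KO_{-3}(D_n)=0 .
\end{equation}
Hence, by (\ref{E:wood}), the morphism $\Sigma r$ induces an isomorphism
\begin{equation}\label{E:r}
\bZ/n=K_{-2}(\cO_{n+1})=KO_{-1}(\Sigma\bC\otimes D_n)\xrightarrow{\ \cong\ }KO_{-1}(\Sigma^3D_n).
\end{equation}

Call a morphism $y:N\to\Sigma^3\bR$ {\it numerically trivial} if, for every $n$, the map
\[(y\otimes1)_*:KO_{-1}(N\otimes D_n)\to KO_{-1}(\Sigma^3D_n)\]
is zero. This property passes from $y$ to every composite $y\circ f$.

\begin{lemma}\label{L:dual}
If $N$ is finite, then every numerically trivial $y:N\to\Sigma^3\bR$ is zero.
\end{lemma}

\begin{proof}
If $n$ divides $m$, the pair of maps $(1,m/n)$ extends to a morphism between the triangles (\ref{E:moore}) for $n$ and $m$. The resulting morphism $D_n\to D_m$ induces multiplication by $m/n$ on complex $K_0$. Using such morphisms, define a homological functor
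\[h(N)=\varinjlim_k KO_{-1}(N\otimes D_{k!}).\]
Then $h(\bC)=0$ and $h(\Sigma\bC)=\bQ/\bZ$. By (\ref{E:r}), the map $h(\Sigma r)$ is an isomorphism, so $h(\Sigma^3\bR)=\bQ/\bZ$.

Let $\widehat\bZ$ be the profinite completion of $\bZ$, which is the endomorphism ring of $\bQ/\bZ$. Consider the natural map
\[\Theta_N:[N,\Sigma^3\bR]\otimes\widehat\bZ\longrightarrow\Hom(h(N),\bQ/\bZ),\qquad y\otimes\lambda\longmapsto\lambda\circ h(y).\]
Both sides are cohomological functors of $N$, because $\widehat\bZ$ is flat and $\bQ/\bZ$ is injective.

The groups $KO_j(\bR)$ vanish for $j=-1,-2,-3$. So (\ref{E:wood}) shows that $[\bC,\Sigma^3\bR]=0$ and that $[\Sigma\bC,\Sigma^3\bR]$ is infinite cyclic with generator $\Sigma r$. Thus $\Theta_\bC$ and $\Theta_{\Sigma\bC}$ are bijective. Since $\Sigma^2\bC\cong\bC$, the five lemma and Lemma \ref{L:descent} (i) show that $\Theta_N$ is bijective for every finite $N$.

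If $y$ is numerically trivial, then $h(y)=0$, and so $y\otimes1=0$ in $[N,\Sigma^3\bR]\otimes\widehat\bZ$. As $[N,\Sigma^3\bR]$ is finitely generated, this forces $y=0$.
\end{proof}

\subsection{The norm closure}

Two more lemmas are needed for Theorem \ref{T:main}. In both, $T$ is semisplit and essentially g-normal, and we keep the notation of Section \ref{S:obs}.

\begin{lemma}\label{L:num}
If $T$ satisfies the index condition, then $o(T)$ is numerically trivial.
\end{lemma}

\begin{proof}
Let $a\in KO_{-1}(\cA_\bR\otimes D_n)$. By (K4), $c(a)=[u]$ for a symmetric unitary $u\in M_k(\cA\otimes\cO_{n+1})$. Choose a row $v$ of $k$ isometries in $D_n$ with orthogonal ranges. Then $vuv^*+1-vv^*$ is a symmetric unitary with the same class, so we may take $k=1$.

Approximate $u$ by a sum $\sum_w w(t,t^*)\otimes b_w$ and average this sum with its image under $\tau$. Since $w(t,t^*)^\tau=w'(t,t^*)$, we see that $u$ is a limit of images of symmetric polynomials in $T$. Hence $u$ has index zero. Up to sign, the index map is the Kasparov product with $[T]\otimes1$; see \cite[Section 19.5]{Bla}. By (K2), it follows that $([T]\otimes1)_*a=0$ in $K_{-2}(\cO_{n+1})$. Applying $\Sigma r$ gives $(o(T)\otimes1)_*a=0$.
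\end{proof}

The next lemma says that an arbitrarily small perturbation can take the place of finiteness.

\begin{lemma}\label{L:soft}
Let $\eps>0$ and let $\partial:\cA_\bR\to\bigoplus_{k\geq1}N_k$ be a morphism. Then $\partial\circ q_\eps$ factors through the inclusion of $\bigoplus_{k\leq m}N_k$ for some $m$.
\end{lemma}

\begin{proof}
Let $\cB_k$ be the stabilized complexification of $N_k$, and let $\cB=\bigoplus\cB_k$. Represent $\partial$ by a pair of Real $*$-homomorphisms
\[\varphi=(\varphi_k),\ \psi=(\psi_k):\cA\to M(\cB)=\prod M(\cB_k)\]
that agree modulo $\cB$. This is the Cuntz picture of $KK$-theory; the reduction to it in \cite[Section 17.6]{Bla} is the same over $\bR$.

We have $\|\varphi_k(1)-\psi_k(1)\|\to0$. So there is a unitary $u=\bar u\in1+\cB$ with $u_k\psi_k(1)u_k^*=\varphi_k(1)$ for all large $k$. Conjugating $\psi$ by $u$ does not change $\partial$. Thus we may assume that, for some $m$,
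\[\varphi_k(1)=\psi_k(1),\qquad\|\varphi_k(t)-\psi_k(t)\|\leq\eps\qquad(k>m).\]
For $k>m$ and $0\leq s\leq1$, apply (U) in the corner of $M(\cB_k)$ defined by $\varphi_k(1)$. We get a Real $*$-homomorphism $\chi_{k,s}$ on $\cA_\eps$ with
\[\chi_{k,s}(1)=\varphi_k(1),\qquad\chi_{k,s}(t_\eps)=(1-s)\varphi_k(t)+s\psi_k(t).\]
For $k\leq m$ put $\chi_{k,s}=\psi_kq_\eps$.

The path $\chi_s=(\chi_{k,s})_k$ is pointwise norm continuous and agrees with $\varphi q_\eps$ modulo $\cB$, as one checks on the generators $1$ and $t_\eps$. So all the pairs $(\varphi q_\eps,\chi_s)$ have the same class. For $s=1$ this class is $\partial\circ q_\eps$. For $s=0$ the two maps coincide in the coordinates $k>m$, which therefore contribute zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(a)$\Rightarrow$(b). This implication holds for every operator. Both conditions in (b) depend only on $\hat T$. They pass to norm limits, since norms are continuous and the index is locally constant on the open set of Fredholm elements. So we may assume that $T$ is $C$-symmetric.

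Then $t$ is a symmetric element of $\QH$, hence g-normal. The image $x$ of a Fredholm symmetric polynomial is a symmetric invertible element of $\cA\otimes\cO_{n+1}$. Since $|x|^\tau=|x^*|$, its unitary part is symmetric. So $[x]$ comes from $KO_{-1}(\cA_\bR\otimes D_n)$, by (K4). The extension $C^*(T)+\KH$ of $\cA$ is Real, and complexification commutes with boundary maps. Therefore the index of $x$ comes from $KO_{-2}(D_n)$, which is zero by (\ref{E:zero}).

(b)$\Rightarrow$(a). By Lemma \ref{L:num}, $o(T)$ is numerically trivial.

{\it Case 1.} $K_*(\cA)$ is finitely generated.

By the UCT, $\cA$ is $KK$-equivalent to a finite direct sum of copies of $\bC$, Cuntz algebras $\cO_{n+1}$ and their suspensions. So $\cA_\bR\otimes\bC$ is finite. By Lemma \ref{L:descent} (i), $\cA_\bR$ is finite as well. Lemma \ref{L:dual} gives $o(T)=0$, and Theorem \ref{T:dist} gives $T\in\cso+\KH$.

{\it Case 2.} The general case.

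Enumerate the elements of the countable groups $KO_j(\cA_\bR)$, $0\leq j\leq7$. We construct finite objects $N_k$ and morphisms $f_k:N_k\to\cA_\bR$, starting from $N_1=0$. The kernels of $f_k$ on $KO_0,\dots,KO_7$ are finitely generated. Their generators define a morphism $w$ from a finite sum of objects $\Sigma^j\bR$ to $N_k$, with $f_k\circ w=0$. So $f_k$ extends to the cone of $w$. Let $N_{k+1}$ be the direct sum of this cone and one more object $\Sigma^j\bR$, mapped to $\cA_\bR$ by the $k$-th element of the enumeration.

Then $\varinjlim KO_*(N_k)\cong KO_*(\cA_\bR)$, and we have the triangle (\ref{E:tel}) with $N=\cA_\bR$. By Lemma \ref{L:dual}, $o(T)\circ f_k=0$ for every $k$. Hence $o(T)=y\circ\partial$ for some $y$.

{\it Claim.} $\partial\circ q_\eps=0$ for every $\eps>0$.

By Lemma \ref{L:soft}, $\partial\circ q_\eps=\iota\circ g$, where $\iota$ is the inclusion of some $\bigoplus_{k\leq m}\Sigma N_k$. Let $p$ be the projection onto this summand. Consecutive morphisms in an exact triangle compose to zero, so
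\[p\circ\Sigma(1-\sh)\circ\iota\circ g=0 .\]
But $p\circ\Sigma(1-\sh)\circ\iota$ is the identity minus a nilpotent morphism, and is therefore invertible. So $g=0$, as required.

It follows that $q_\eps^*o(T)=0$ for all $\eps>0$. Theorem \ref{T:dist} now gives (a).
\end{proof}

\begin{remark}\label{R:block}
Every block-diagonal operator $T$ satisfies the index condition. Indeed, let $P_k$ be finite-rank projections that commute with $T$ and increase to $I$. The projections $P_k\otimes1$ form an approximate unit of $\KH\otimes\cO_{n+1}$. So if $F(T)$ is Fredholm, then $F(T)((I-P_k)\otimes1)+P_k\otimes1$ is invertible for large $k$. Under the hypotheses of Theorem \ref{T:main}, a quasidiagonal operator therefore lies in $\overline{\cso+\KH}$ exactly when it is essentially g-normal.
\end{remark}

\section{Special classes of operators}\label{S:special}

\subsection{Essentially normal operators}

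For planar spectra the group $KO^1$ vanishes, and this allows us to keep the conjugation fixed.

\begin{proof}[Proof of Theorem \ref{T:appl} (a)]
Let $T$ be essentially normal and $C$-symmetric, with essential spectrum $X$. It defines a Real semisplit extension of $C(X)$, where the bar is pointwise conjugation.

{\it Claim.} $KO^1(C(X))=0$.

Let $X_k$ be the union of the closed dyadic squares of side $2^{-k}$ that meet $X$. Each component of $X_k$ is homotopy equivalent to a point or a finite wedge of circles. So $C(X_k,\bR)$ is isomorphic, in the category of (K1), to a finite sum of copies of $\bR$ and $\Sigma^{-1}\bR$. It follows that $KO^1(C(X_k))=0$ and $KO^0(C(X_k))=H_0(X_k;\bZ)$. The maps $H_0(X_{k+1};\bZ)\to H_0(X_k;\bZ)$ are onto. Hence $(1-\sh)^*$ is surjective on $\prod KO^0(C(X_k))$. The claim follows from (\ref{E:tel}) with $N_k=C(X_k,\bR)$ and $N=C(X,\bR)$.

Choose an orthonormal basis fixed by $C$. Let $D$ be diagonal in this basis, with eigenvalues forming a dense subset of $X$ and each of infinite multiplicity. By the claim and the real form of (K3), there is an essentially unitary $W$ commuting with $C$ such that $T-WDW^*$ is compact. Shifts on one eigenspace of $D$ give Fredholm partial isometries of every index that commute with $C$ and $D$. So we may take $\ind W=0$. After a compact perturbation, $W$ is then a unitary commuting with $C$. The operator $WDW^*$ is normal and $C$-symmetric.
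\end{proof}

\subsection{Toeplitz operators}

Let $S^{2d-1}$ be the unit sphere of $\bC^d$. Give $\cB=M_k(C(S^{2d-1}))$ the Real structure of entrywise conjugation. For $\Phi\in\cB$, let $T_\Phi$ be the Toeplitz operator on $H^2(S^{2d-1})\otimes\bC^k$. The map $\Phi\mapsto\pi(T_\Phi)$ is a unital injective extension, and its class generates $K^1(\cB)=\bZ$ (see \cite{BDF77,Ven}).

\begin{proposition}\label{P:toep}
Let $\Phi\in\cB$ be symmetric.
\begin{enumerate}
\item[(i)] If $4$ divides $d$, then $T_\Phi$ is complex symmetric plus compact.
\item[(ii)] Suppose that $C^*(\Phi)=\cB$, and let $m\geq1$. If $d$ is even and $4$ divides $md$, then the $m$-fold direct sum $T_\Phi^{(m)}$ is complex symmetric plus compact. Otherwise it is not a norm limit of such operators.
\end{enumerate}
\end{proposition}

\begin{proof}
In the category of (K1) we have $\cB_\bR\cong\bR\oplus\Sigma^{1-2d}\bR$. So $c:KO^1(\cB)\to K^1(\cB)$ is the map $KO_{-2d}(\bR)\to K_{-2d}(\bC)$. Its image is $\bZ$ if $d\equiv0\pmod4$, is $2\bZ$ if $d\equiv2\pmod4$, and is $0$ if $d$ is odd.

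Part (i) follows from Lemma \ref{L:lift} and Voiculescu's theorem. In (ii), the class of $T_\Phi^{(m)}$ is $m$ times a generator. So the assertion follows from Theorem \ref{T:dist} and the last sentence of Theorem \ref{T:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:appl} (b)]
By Proposition \ref{P:toep}, we only need a symmetric generator of $\cB$ for some $k$. Take $k=2d$ and $\Phi(x)=\diag(1,\dots,k)+\ii Y(x)$. Here $Y(x)$ is tridiagonal, with the real coordinates of $x$ on the diagonal and ones next to it. The real part generates the diagonal matrix units. The imaginary part then gives all matrix units and all coordinate functions.
\end{proof}

\subsection{Essentially binormal operators}

Both remaining examples use the symmetric symbol
\[\Phi(z_1,z_2)=z_1I+(2+z_2)M,\qquad M=\begin{bmatrix}\sqrt2&\ii\\ \ii&-\sqrt2\end{bmatrix}.\]
Note that $M^2=I$ and $C^*(M)=M_2(\bC)$. On the closed unit ball of $\bC^2$, the eigenvalues $z_1\pm(2+z_2)$ of $\Phi$ lie in the open right and left half-planes respectively. So the Riesz functional calculus recovers $M$ from $\Phi$. It follows that
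\begin{equation}\label{E:gen}
C^*(\Phi|_X)=M_2(C(X))
\end{equation}
for every nonempty compact subset $X$ of the closed ball.

\begin{proof}[Proof of Theorem \ref{T:appl} (c)]
Let $T=T_\Phi$ on $H^2(S^3)\otimes\bC^2$. By (\ref{E:gen}) and Proposition \ref{P:toep}, only the relation $T\cong_KT^t$ needs proof. Use the conjugation that fixes the monomials and the standard basis of $\bC^2$. Then
\[T^t=T_{\bar z_1}\otimes I+(2+T_{\bar z_2})\otimes M.\]
The map $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ is a rotation of $S^3$, so it is homotopic to the identity. By \cite{BDF77}, the pairs $(T_{z_1},T_{z_2})$ and $(T_{\bar z_1},T_{\bar z_2})$ are unitarily equivalent modulo compact operators.
\end{proof}

\begin{remark}
This example shows that matrix coefficients would not suffice in the index condition. If $F$ is a symmetric polynomial with scalar matrix coefficients, then $F(T)^t=F(T^t)$. So $T\cong_KT^t$ forces $\ind F(T)=-\ind F(T)=0$ whenever $F(T)$ is Fredholm.
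\end{remark}

\begin{proof}[Proof of Theorem \ref{T:appl} (d)]
The dyadic solenoid embeds in $\bR^3$, so its suspension $X$ embeds in the unit ball of $\bC^2$. This space is the inverse limit of $2$-spheres under maps of degree two. Thus $\cA=M_2(C(X))$ has
\[K_0(\cA)=\bZ\oplus\bZ[\tfrac12],\qquad K_1(\cA)=0 .\]
Entrywise conjugation acts by $-1$ on $\bZ[\frac12]$, as it does on the reduced $K$-theory of $S^2$.

By the UCT, $K^1(\cA)\cong\Ext(\bZ[\frac12],\bZ)$. This group is the quotient of the $2$-adic integers by $\bZ$. It is nonzero and divisible, and has no $2$-torsion. Choose a unital injective extension of $C(X)$ with nonzero class, and lifts $Z_1,Z_2$ of the coordinate functions. Put
\[T=Z_1\otimes I+(2+Z_2)\otimes M .\]
By (\ref{E:gen}), $C^*(\hat T)=\cA$, the operator $T$ is essentially g-normal, and $[T]\neq0$. Since $[T]$ is divisible by $n$, all its indices with values in $\bZ/n$ vanish. So $T\in\overline{\cso+\KH}$ by Theorem \ref{T:main}.

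Suppose that $CTC-T^*$ is compact for some conjugation $C$. The class $[T]$ is that of the group extension
\[0\to\bZ\to K_0(C^*(T)+\KH)\to K_0(\cA)\to0 .\]
The map $Y\mapsto CYC$ induces an automorphism of this sequence, acting by $1$ on the subgroup $\bZ$ and by $-1$ on $\bZ[\frac12]$. Hence $[T]=-[T]$, which is impossible.
\end{proof}

\section{Essentially g-normal operators}\label{S:gn}

\subsection{Semisplit operators}

The positive part of Theorem \ref{T:gn} holds because g-normality does not depend on multiplicities.

\begin{proof}[Proof of Theorem \ref{T:gn} (a)]
As in the proof of Theorem \ref{T:dist}, there is a unital representation $\theta$ of $\cA=C^*(t)$ such that $\theta(t)$ is a compact perturbation of some $T\oplus Y$. The map $a\mapsto\theta(a^\tau)^t$ is also a unital representation, and it sends $t$ to $\theta(t)^t$. By Voiculescu's theorem,
\[T\cong_KT\oplus W,\qquad W=(T\oplus Y)\oplus(T\oplus Y)^t .\]
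The operator $W$ is complex symmetric and has $T$ as a direct summand. So every $*$-polynomial has the same norm at $T\oplus W$ as at $W$. Hence $T\oplus W$ is g-normal.
\end{proof}

\subsection{A counterexample}

We now prove Theorem \ref{T:gn} (b). If an irreducible matrix is unitarily equivalent to its transpose, then the unitary is either symmetric or antisymmetric (see \cite{GT}). Our blocks are long chains that behave in the first way at one end and in the second way at the other. A slowly varying phase reconciles the two ends modulo compact operators. Property (T) prevents any nearby g-normal operator from doing so exactly.

\begin{proof}[Proof of Theorem \ref{T:gn} (b)]
Let $g_1,\dots,g_\nu$ generate $SL_3(\bZ)$. This group has property (T); see \cite{BHV}. So there is $\kappa\in(0,1)$ such that, for every unitary representation $\omega$,
\begin{equation}\label{E:T}
\re\frac1\nu\sum_{i=1}^\nu\omega(g_i)\leq1-\kappa\quad\text{on the complement of the invariant vectors.}
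\end{equation}

Let $p_j$ be the $j$-th prime and $d_j=p_j^2+p_j$. The group acts doubly transitively on the projective plane over $\bZ/p_j$. So the functions with sum zero carry an irreducible representation $\omega_j$, which we realize by real orthogonal matrices on $\bC^{d_j}$. The numbers $d_j$ are even, and $d_j<d_{j+1}\leq4d_j$ by Bertrand's postulate. Let $\iota_j:\bC^{d_j}\to\bC^{d_{j+1}}$ be the coordinate inclusion, and let $\Omega_j$ be a real orthogonal antisymmetric matrix of size $d_j$.

\smallskip
{\it Step 1.} Construction of $T$.

Put $\cL=\bigoplus_{j\geq1}\bC^{d_j}$, and divide the indices into the intervals $n^2\leq j\leq n^2+2n$, $n\geq1$. Define operators on $\cL$ as follows.
\begin{itemize}
\item $U_i=\bigoplus_j\omega_j(g_i)$.
\item $V_0$ acts on $\bC^{d_j}$ as $\iota_j$, except that it is zero at the last index of each interval.
\item $B_0$ acts on $\bC^{d_j}$ as $I$ at the first index of each interval, as $\Omega_j$ at the last, and as zero elsewhere.
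\item $\beta$ acts on $\bC^{d_j}$ as the scalar $\exp(\pi\ii(j-n^2)/(2n))$ when $j$ is in the $n$-th interval.
\end{itemize}
Then $\beta B_0=B_0^*$, and $\beta V_0-V_0\beta$ is compact. On $\cL\oplus\cL$ put
\[U_i^+=U_i\oplus0,\quad U_i^-=0\oplus U_i,\quad V=V_0\oplus V_0,\quad B(x,y)=(0,B_0x).\]
The antiunitary operator $J(x,y)=(\beta\bar y,\bar x)$ satisfies
\[JU_i^\pm J^{-1}=U_i^\mp,\qquad JBJ^{-1}=B^*,\qquad JVJ^{-1}-V\ \text{is compact}.\]
So $J$ commutes modulo compact operators with each of
\[\tfrac12(U_i^++U_i^-),\quad\tfrac1{2\ii}(U_i^+-U_i^-)\quad(1\leq i\leq\nu),\qquad V,\quad\re B,\quad\im B .\]
List these operators as $Z_1,\dots,Z_m$.

Let $\cH$ be the sum of $m+2$ copies of $\cL\oplus\cL$, numbered $0,\dots,m+1$. Let $X=\diag(0,1,\dots,m+1)$. Let $Y$ be the self-adjoint operator matrix whose only nonzero entries are
\[Y_{0,k}=Y_{k,0}=I\quad(1\leq k\leq m+1),\qquad Y_{m+1,k}=Y_{k,m+1}^*=Z_k\quad(1\leq k\leq m).\]
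Set $T=X+\ii Y$.

Each interval gives a finite-dimensional reducing subspace, so $T$ is block-diagonal. By Remark \ref{R:block}, it satisfies the index condition. If $J$ acts on every copy, then $JTJ^{-1}-T^*$ is compact. Hence $T$ is essentially g-normal. For any conjugation $C$, the unitary $CJ$ shows that $T\cong_KT^t$.

\smallskip
{\it Step 2.} Elements obtained from a g-normal approximant.

Suppose that $\dist(T,\gn+\KH)=0$, and put $\delta=10^{-4}\kappa$. From now on, operators on $\cL\oplus\cL$ act on the copy numbered $0$ and vanish on the other copies.

{\it Claim 1.} There are a unital $C^*$-subalgebra $\cE$ of $\BH$, a Real structure on $\cE$, and contractions $u_i,v,b\in\cE$ with $b^\tau=b$, such that
\begin{equation}\label{E:diff}
u_i-U_i^+,\qquad\bar u_i-U_i^-,\qquad v-V,\qquad b-B
\end{equation}
all have essential norm less than $\delta$.

The projection $E_k$ onto the $k$-th copy is a real polynomial in $X$, and
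\[Z_k=E_0YE_{m+1}YE_kYE_0 .\]
So $Z_k$ is a polynomial in $X,Y$ with real coefficients. Let $G$ be g-normal with $\hat G$ close to $\hat T$, and put $\cE=C^*(G)$. Evaluate the same polynomials at $\re G$ and $\im G$. This gives elements $z_k=\bar z_k$ of $\cE$ with $\hat z_k$ close to $\hat Z_k$.

If $z,z'$ correspond to $\frac12(U_i^++U_i^-)$ and $\frac1{2\ii}(U_i^+-U_i^-)$, put $u_i=z+\ii z'$. If $z,z'$ correspond to $\re B$ and $\im B$, put $b=\re z+\ii\re z'$. Let $v$ correspond to $V$. Finally, replace each of these elements $x$ by $xf(x^*x)$, where $f(s)=1/\max(1,\sqrt s)$. This operation is continuous, produces contractions and fixes contractions. It also commutes with the bar, the adjoint and the quotient map. So the claim holds once $\hat G$ is close enough to $\hat T$.

Let $Q$ be the finite-rank projection onto the summands with $j\leq j_0$ in all copies of $\cL$. It commutes with every $U_i^\pm$. Choose $j_0$ so large that each operator $R$ in (\ref{E:diff}) satisfies
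\begin{equation}\label{E:tail}
\|R(I-Q)\|<\delta,\qquad\|(I-Q)R\|<\delta .
\end{equation}

\smallskip
{\it Step 3.} Rank-one projections over $\cE$.

Let $\xi_j=d_j^{-1/2}\sum_k\mathbf e_k\otimes\mathbf e_k$, where $(\mathbf e_k)$ is the standard basis of $\bC^{d_j}$. Placing the first tensor factor in $\cL\oplus0$ or in $0\oplus\cL$ gives unit vectors $\xi_j^+$ and $\xi_j^-$ in $\cH\otimes\bC^{d_j}$.

{\it Claim 2.} Suppose that $j>j_0$ and $d_j\geq2\rank Q$. Then there is a projection $e_j\in\cE\otimes M_{d_j}(\bC)$ such that the ranges of $e_j$ and $\bar e_j$ are spanned by unit vectors $\zeta_j^+$ and $\zeta_j^-$, respectively, with $\|\zeta_j^\pm-\xi_j^\pm\|<1/10$.

Put $u_i'=Qu_iQ+(I-Q)U_i^+$ and
\[h=\re\frac1\nu\sum_iu_i\otimes\omega_j(g_i),\qquad h'=\re\frac1\nu\sum_iu_i'\otimes\omega_j(g_i).\]
By (\ref{E:tail}), $\|h-h'\|<2\delta$. We show that
\begin{equation}\label{E:gap}
h'\xi_j^+=\xi_j^+,\qquad h'\leq1-\kappa/4\ \text{ on }\{\xi_j^+\}^\perp .
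\end{equation}
The operator $h'$ commutes with $Q\otimes I$. By Schur's lemma, $\omega_k\otimes\omega_j$ has no nonzero invariant vector for $k\neq j$, and its invariant vectors for $k=j$ are the multiples of $\xi_j$. So (\ref{E:T}) gives (\ref{E:gap}) on the range of $(I-Q)\otimes I$.

Now take a unit vector $\xi$ in the range of $Q\otimes I$. Regard it as a $d_j\times\rank Q$ matrix, with polar decomposition $\xi=aW$, where $a=(\xi\xi^*)^{1/2}$. Then $\tr a^2=1$ and $(\tr a)^2\leq\rank Q\leq d_j/2$. Write $w_i=\omega_j(g_i)$. We have
\[\la(u_i'\otimes w_i)\xi,\xi\ra=\tr(aw_iay_i),\qquad y_i=W(Qu_iQ)^tW^*,\quad\|y_i\|\leq1 .\]
The form $(x,y)\mapsto\tr(axay^*)$ is positive semidefinite, and $\tr(ay_i^*ay_i)\leq1$. So the Cauchy--Schwarz inequality gives $|\tr(aw_iay_i)|^2\leq\tr(aw_iaw_i^*)$. Apply (\ref{E:T}) to the conjugation action on $M_{d_j}(\bC)$, whose invariant vectors are the scalars. We obtain
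\[|\la h'\xi,\xi\ra|^2\leq\frac1\nu\sum_i\tr(aw_iaw_i^*)\leq1-\kappa+\kappa\frac{(\tr a)^2}{d_j}\leq1-\frac\kappa2 .\]
This proves (\ref{E:gap}).

It follows that $h$ has a simple eigenvalue greater than $1-2\delta$, and that the rest of its spectrum is at most $1-\kappa/4+2\delta$. Let $\chi$ be a continuous real function equal to $0$ up to $1-\kappa/4+2\delta$ and to $1$ from $1-2\delta$ on. Then $e_j=\chi(h)$ is a rank-one projection. A unit vector $\zeta_j^+$ in its range satisfies
\[1-4\delta\leq\la h'\zeta_j^+,\zeta_j^+\ra\leq1-\frac\kappa4\big(1-|\la\zeta_j^+,\xi_j^+\ra|^2\big).\]
With a suitable choice of phase, $\|\zeta_j^+-\xi_j^+\|^2\leq32\delta/\kappa<1/100$.

The matrices $w_i$ are real, so $\bar h=\re\frac1\nu\sum_i\bar u_i\otimes w_i$. The same argument, with $\bar u_i$ and $U_i^-$ in place of $u_i$ and $U_i^+$, applies to $\bar e_j=\chi(\bar h)$. Claim 2 follows.

\smallskip
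{\it Step 4.} Comparison of the two ends.

Fix $n$ so large that Claim 2 applies to all $j\geq n^2$. Put $k=n^2$ and $l=n^2+2n$. For $k\leq j<l$ we have
\[\la(V\otimes\iota_j)\xi_j^+,\xi_{j+1}^+\ra=(d_j/d_{j+1})^{1/2}\geq\tfrac12 .\]
Since $\Omega_l$ is real orthogonal, we also have
\[\la(B\otimes I)\xi_k^+,\xi_k^-\ra=\la(B\otimes\Omega_l)\xi_l^+,\xi_l^-\ra=1 .\]
Replace $V,B$ by $v,b$, and then each $\xi_j^\pm$ by $\zeta_j^\pm$. By (\ref{E:tail}) and Claim 2, this changes each of these numbers by at most $\delta+1/5<1/2$. So the following matrices over $\cE$ are nonzero operators of rank one:
\begin{gather*}
x=\bar e_k(b\otimes I)e_k,\qquad y=\bar e_l(b\otimes\Omega_l)e_l,\\
\gamma=e_l(v\otimes\iota_{l-1})e_{l-1}\cdots e_{k+1}(v\otimes\iota_k)e_k .
\end{gather*}
As $e_j^\tau=\bar e_j$, $b^\tau=b$ and $\Omega_l^t=-\Omega_l$, we have $x^\tau=x$ and $y^\tau=-y$.

The operator $\gamma^\tau=\bar e_k\gamma^\tau\bar e_l$ is nonzero because $\tau$ is injective. So it maps $\zeta_l^-$ to a nonzero multiple of $\zeta_k^-$. Consequently $\gamma^\tau y\gamma$ maps $\zeta_k^+$ to a nonzero multiple of $\zeta_k^-$ and vanishes on $\{\zeta_k^+\}^\perp$. The same is true of $x$. Therefore
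\[\gamma^\tau y\gamma=\mu x\qquad\text{for some }\mu\neq0 .\]
The linear map $\tau$ changes the sign of the left side and fixes the right side. This contradiction shows that $\dist(T,\gn+\KH)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, {\it Kazhdan's property (T)}, Cambridge Univ. Press, 2008.

\bibitem{Bla} B. Blackadar, {\it $K$-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{Boe} J. L. Boersema, Real $C^*$-algebras, united $KK$-theory, and the universal coefficient theorem, {\it $K$-Theory} 33 (2004).

\bibitem{BL} J. L. Boersema and T. A. Loring, $K$-theory for real $C^*$-algebras via unitary elements with symmetries, {\it New York J. Math.} 22 (2016).

\bibitem{Br} L. G. Brown, The universal coefficient theorem for Ext and quasidiagonality, in {\it Operator algebras and group representations I}, Pitman, 1984.

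\bibitem{BDF73} L. G. Brown, R. G. Douglas and P. A. Fillmore, Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras, in Lecture Notes in Math. 345, Springer, 1973.

\bibitem{BDF77} L. G. Brown, R. G. Douglas and P. A. Fillmore, Extensions of $C^*$-algebras and $K$-homology, {\it Ann. of Math.} 105 (1977).

\bibitem{BO} N. P. Brown and N. Ozawa, {\it $C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{BD} U. Bunke and B. Duenzinger, $E$-theory is compactly assembled, arXiv:2402.18228.

\bibitem{CS} J. R. Carri\'on and C. Schafhauser, A topology on $E$-theory, arXiv:2306.13757.

\bibitem{Cu} J. Cuntz, $K$-theory for certain $C^*$-algebras, {\it Ann. of Math.} 113 (1981).

\bibitem{DL} M. Dadarlat and T. A. Loring, A universal multicoefficient theorem for the Kasparov groups, {\it Duke Math. J.} 84 (1996).

\bibitem{EH} E. G. Effros and U. Haagerup, Lifting problems and local reflexivity for $C^*$-algebras, {\it Duke Math. J.} 52 (1985).

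\bibitem{GPo} S. R. Garcia and D. E. Poore, On the norm closure problem for complex symmetric operators, {\it Proc. Amer. Math. Soc.} 141 (2013).

\bibitem{GP} S. R. Garcia and M. Putinar, Complex symmetric operators and applications, {\it Trans. Amer. Math. Soc.} 358 (2006).

\bibitem{GT} S. R. Garcia and J. E. Tener, Unitary equivalence of a matrix to its transpose, {\it J. Operator Theory} 68 (2012).

\bibitem{GW} S. R. Garcia and W. R. Wogen, Some new classes of complex symmetric operators, {\it Trans. Amer. Math. Soc.} 362 (2010).

\bibitem{GJZ} K. Guo, Y. Ji and S. Zhu, A $C^*$-algebra approach to complex symmetric operators, {\it Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{KS} J. Kaminker and C. Schochet, $K$-theory and Steenrod homology: applications to the Brown--Douglas--Fillmore theory of operator algebras, {\it Trans. Amer. Math. Soc.} 227 (1977).

\bibitem{Ka1} G. G. Kasparov, Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu, {\it J. Operator Theory} 4 (1980).

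\bibitem{Ka2} G. G. Kasparov, The operator $K$-functor and extensions of $C^*$-algebras, {\it Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980).

\bibitem{LZZ} T. Liu, J. Zhao and S. Zhu, Reducible and irreducible approximation of complex symmetric operators, arXiv:1812.04733.

\bibitem{MN} R. Meyer and R. Nest, The Baum--Connes conjecture via localisation of categories, {\it Topology} 45 (2006).

\bibitem{RS} J. Rosenberg and C. Schochet, The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor, {\it Duke Math. J.} 55 (1987).

\bibitem{Sch} T. Schick, Real versus complex $K$-theory using Kasparov's bivariant $KK$-theory, {\it Algebr. Geom. Topol.} 4 (2004).

\bibitem{Ven} U. Venugopalkrishna, Fredholm operators associated with strongly pseudoconvex domains in $\bC^n$, {\it J. Funct. Anal.} 9 (1972).

\bibitem{Voi} D. Voiculescu, A non-commutative Weyl--von Neumann theorem, {\it Rev. Roumaine Math. Pures Appl.} 21 (1976).

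\bibitem{WZ} C. Wang and S. Zhu, The Jordan algebra of complex symmetric operators, arXiv:1912.10391.

\bibitem{Was} S. Wassermann, $C^*$-algebras associated with groups with Kazhdan's property T, {\it Ann. of Math.} 134 (1991).

\bibitem{Yos} Z. Yosimura, Universal coefficient sequences for cohomology theories of CW-spectra, {\it Osaka J. Math.} 12 (1975).

\bibitem{Zhu} S. Zhu, Approximation of complex symmetric operators, {\it Math. Ann.} 364 (2016).

\bibitem{ZLJ} S. Zhu, C. G. Li and Y. Q. Ji, The class of complex symmetric operators is not norm closed, {\it Proc. Amer. Math. Soc.} 140 (2012).

\end{thebibliography}

\end{document}
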